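\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
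\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\stacks}[1]{\cite[Tag #1]{Stacks}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{\'Etale Charts for Beauville--Laszlo Gluing of Algebraic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger and Youcis proved that, over an excellent base, a separated formal algebraic space $\mf{X}$ and a separated algebraic space $U$ can be glued along an open embedding $\mf{X}^\rig\to U^\an$, and that this gives an equivalence of categories. We prove their theorem, in its full generality, by constructing \'etale charts of the glued space. A formal chart of $\mf{X}$ turns out to be a retract of the completion of an affine scheme of finite type, compatibly with the maps to $U$, and a small perturbation of its equations then makes it algebraic. Apart from basic facts on modules and \'etale maps, the proof needs one application of Artin--Popescu approximation. It uses no compactification, no blowups, no representability criterion, and neither of Artin's theorems on modifications.
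\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a problem of construction. Let $S$ be a Noetherian algebraic space and $S_0$ a closed subspace, with complement $S^\circ$ and formal neighborhood $\wh{S}$. An algebraic space $X$ locally of finite type over $S$ determines a \emph{gluing triple} $\bt(X)=(X^\circ,\wh{X},j_X)$. It consists of the restriction of $X$ to $S^\circ$, the completion of $X$ along $S_0$, and the comparison map $j_X\colon \wh{X}^\rig\to (X^\circ)^\an$ of rigid spaces. Since algebraic spaces are defined by their charts, one may ask:
\begin{equation*}
\text{\emph{Can \'etale charts of $X$ be written down from the triple alone?}}
\end{equation*}
They can, and the mechanism is already visible for a disk.

\begin{example}[A disk glued to a line]\label{eg:disk}
Let $\mf{X}=\Spf(\mathbb{Z}_p\langle x\rangle)$ and $U=\Spec(\mathbb{Q}_p[y])$. Embed $\mf{X}^\rig$ in $U^\an$ by $y=\varphi(x)$, where $\varphi\in x+p\mathbb{Z}_p\langle x\rangle$ is transcendental. The graph of $\varphi$ is a copy of $\mf{X}$ in the completion of the plane $P=\Spec(\mathbb{Z}_p[x,y])$, and $\wh{P}$ retracts onto it along the lines $y=\mathrm{const}$, by $(x,y)\mapsto \varphi^{-1}(y)$.

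Now replace the graph by the algebraic curve $W=\{y=\varphi_1(x)\}$, where $\varphi_1$ is a polynomial congruent to $\varphi$ modulo $p$. The retraction maps $\wh{W}$ isomorphically onto $\mf{X}$. It does not change $y$, so this isomorphism is exactly compatible with the maps to $U^\an$, although $W$ is only an approximation of the graph. The projection $W_{\mathbb{Q}_p}\to U$ is \'etale away from the critical points of $\varphi_1$, and these lie outside the unit disk. Deleting them leaves an \'etale chart.
\end{example}

We show that this recipe works for every separated triple, and obtain a new proof of the following theorem. The terminology is recalled in \S\ref{s:triples}.

\begin{thm}[{Achinger--Youcis \cite{AY}, see Theorem \ref{thm:main}}]\label{thmi:main}
Suppose that $S$ is Noetherian, or that $S$ is the spectrum of a complete rank one valuation ring and $S_0$ is cut out by a pseudouniformizer. Then the functor
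\[
\bt\colon \cat{AlgSp}^{\mathrm{lft,sep}}_S\longrightarrow \cat{Trip}^{\mathrm{sep}}_{(S,S_0)}
\]
is fully faithful. If $S$ is a $G$-space (e.g., if $S$ is excellent), it is an equivalence.
\end{thm}

\subsubsection*{Relationship to earlier work}
The proof of essential surjectivity in \cite[\S5.3]{AY} combines four large theorems:
\begin{enumerate}[(a)]
\item Nagata compactification for algebraic spaces \cite{CLO},
\item Raynaud's theory of formal models, including models of open embeddings,
\item Artin's theorem on the existence of dilatations \cite{ArtinII},
\item Artin's theorem on the existence of contractions (\cite{ArtinII}, \stacks{0GIB}).
\end{enumerate}
None of them is used here. Our only deep input is the approximation theorem that follows from Popescu's desingularization (Theorem \ref{thm:approx}). This adds nothing to the prerequisites: over a $G$-space, (d) is proved through Artin's representability criterion, which itself rests on Popescu's theorem. Full faithfulness comes out of the same argument as essential surjectivity, so we also dispense with the reconstruction of a scheme as a ringed space in \cite[\S5.1]{AY}.

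Several of our steps adapt known ideas. Gluing ideal sheaves, as in Lemma \ref{lem:equalizer}, is how graphs are treated in \cite[\S5.2]{AY}. Lemma \ref{lem:algebraic-map} follows Lurie's Tannakian proof of GAGA for morphisms \cite{Lurie}. Lemma \ref{lem:tube} is a tubular neighborhood statement of the kind found in Kiehl \cite{Kiehl}. Perturbing equations together with their relations, under the control of the Artin--Rees lemma, goes back to Eisenbud \cite{Eisenbud}. It is the method of Conrad--de Jong \cite{CdJ} for Artin algebraization, and was extended to pairs by Alper, Hall, Halpern-Leistner and Rydh \cite{AHHLR}. That paper is the closest to ours in method, and Lemma \ref{lem:perturb} is a split version of its technique. Finally, the case $U=S^\circ$ of Proposition \ref{prop:chart} is the algebraization of rig-\'etale algebras, for which see Artin \cite{ArtinII} and Elkik \cite{Elkik}. What we add is the retraction of Proposition \ref{prop:retract}, which lets one carry out such an algebraization without having any model of $U$ over $S$.

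\subsubsection*{Idea of proof and the role of the hypotheses}
Let $T=(U,\mf{X},j)$ be a separated triple. If $T$ has an \'etale cover $\bt(W)\to T$ with $W$ a scheme, then formal gluing of ideals produces an \'etale equivalence relation on $W$, and the quotient is the space we want. So the task is to algebraize an affine \'etale chart $\Spf(B)\to\mf{X}$ together with its map to $U^\an$. This takes three moves.
\begin{enumerate}[(1)]
\item The map $\Spf(B)^\rig\to U^\an$ is induced by an algebraic map $P^\circ\to U$, where $P=\Spec(A)$ for a finitely generated subalgebra $A\subseteq B$.
\item If $A$ is large enough, then $\wh{P}$ retracts onto $\Spf(B)$, compatibly with the maps to $U^\an$. This comes down to the ultrametric inequality.
\item Approximate $\Spf(B)\subseteq\wh{P}$ by a closed subscheme $W$ of an \'etale neighborhood of $P_0$ in $P$. The retraction identifies $\wh{W}$ with $\Spf(B)$.
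\end{enumerate}
The $G$-space condition is needed only in (3). The injectivity of $j$ is needed only to form the equivalence relation.

\subsubsection*{Outline of the article}
Section \ref{s:triples} contains the definitions, the standard results we quote, and the precise form of the theorem. In \S\ref{s:atlas} we glue triples that have an atlas. Moves (1) and (2) occupy \S\ref{s:retract}. In \S\ref{s:proofs} we make move (3) and prove the theorem.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item For $X$ over $S$ we put $X^\circ=X\times_SS^\circ$ and $X_n=X\times_SS_n$, where $S_n$ is the $n$th infinitesimal neighborhood of $S_0$. All completions are along $S_0$.
\item We abbreviate `locally of finite type' to `lft'. The category of lft $S$-schemes is $\cat{Sch}^{\mathrm{lft}}_S$, and that of separated lft algebraic spaces over $S$ is $\cat{AlgSp}^{\mathrm{lft,sep}}_S$.
\item A \emph{rigid space} is an adic space lft over $\wh{S}^\rig$. \emph{Affinoid} means Tate affinoid.
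\item Morphisms and unadorned products are over $S$, $\wh{S}$ or $\wh{S}^\rig$, as appropriate.
\end{itemize}

\section{Gluing triples}\label{s:triples}

Here we recall the setting of \cite[\S2]{AY} and list the background results used later. The pair $(S,S_0)$ is always of one of two types:
\begin{itemize}
\item \emph{type (N)}: $S$ is a Noetherian algebraic space and $S_0$ is a closed subspace,
\item \emph{type (V)}: $S$ is the spectrum of a complete rank one valuation ring and $S_0$ is cut out by a pseudouniformizer.
\end{itemize}
All notions below are defined \'etale locally on $S$. We spell them out for $(S,S_0)=(\Spec(R),V(I))$, which by Remark \ref{rem:affine} is the only case we need.

\subsection{Formal and rigid algebraic spaces}

\subsubsection*{Formal algebraic spaces and formal gluing}
A formal algebraic space $\mf{X}$ lft over $\wh{S}$ amounts to a system of algebraic spaces $\mf{X}_n$ lft over $S_n$ with $\mf{X}_{n+1}\times_{S_{n+1}}S_n=\mf{X}_n$. A morphism is \'etale, surjective, separated, or a closed embedding if it is so at each level. Such an $\mf{X}$ has an \'etale cover by formal schemes $\Spf(B)$, with $B$ topologically finitely generated over $\wh{R}$.

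\begin{thm}[Formal gluing of modules]\label{thm:formal-gluing}
Let $A$ be a finitely generated $R$-algebra. Then $A\to\wh{A}$ is flat and is an isomorphism modulo every power of $I$. In particular, the map
\begin{equation}\label{eq:ff}
\Spec(A)^\circ\sqcup\Spec(\wh{A})\to\Spec(A)
\end{equation}
is faithfully flat. Moreover, pullback is an equivalence
\[
\cat{Mod}(A)\isomto \cat{QCoh}(\Spec(A)^\circ)\times_{\cat{QCoh}(\Spec(\wh{A})^\circ)}\cat{Mod}(\wh{A}).
\]
\end{thm}

For flatness in type (V) see \cite[Chapter 0, Proposition 8.2.18 and Theorem 9.2.1]{FK}. For the equivalence see \stacks{05E5}.

For any $R$-algebra $A$ we have the exact sequence of local cohomology
\begin{equation}\label{eq:local-coh}
0\to H^0_I(A)\to A\to\Gamma(\Spec(A)^\circ,\cO)\to H^1_I(A)\to 0.
\end{equation}
The modules $H^i_I(A)$ are $I$-power torsion. They are computed by a \v{C}ech complex, so they commute with filtered colimits and with flat base change. Hence $H^i_I(A)=H^i_I(\wh{A})$ when $A$ is finitely generated.

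\subsubsection*{Rigid spaces}
The \emph{rigid locus} $\Spf(B)^\rig$ is the complement of the zero locus of $I$ in $\Spa(B,B)$. It is a quasi-compact rigid space, and it comes with a map of locally ringed spaces to the Noetherian scheme $\Spec(B)^\circ$. We use the following foundational facts.

\begin{thm}\label{thm:rigid}\leavevmode
\begin{enumerate}[\upshape(1)]
\item Coherent sheaves on an affinoid rigid space $\Spa(C,C^+)$ are equivalent to finite $C$-modules. For $B$ topologically finitely generated over $\wh{R}$, pullback is an equivalence $\cat{Coh}(\Spec(B)^\circ)\simeq\cat{Coh}(\Spf(B)^\rig)$. In particular, these two spaces have the same global functions.
\item An \'etale morphism of rigid spaces is flat and open, and its diagonal is an open embedding.
\item Coherent sheaves on rigid spaces satisfy \'etale descent.
\end{enumerate}
\end{thm}

Part (1) is the theorem of Tate and Kiehl, in the form of \cite[Chapter II, Proposition 6.6.5]{FK}. Part (2) is \cite[1.6.8, 1.7.6 and 1.7.8]{HuberEC}. For (3) see \cite{BG} or \cite[Theorem 2.5.14]{KL}.

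\emph{Rigid algebraic spaces} are quotients of rigid spaces by \'etale equivalence relations, formed in \'etale sheaves. An \'etale monomorphism between them is an open embedding. Indeed, its image is open, and the map onto the image is both a monomorphism and an epimorphism of sheaves.

\subsubsection*{Analytification}
If $V$ is an affine scheme of finite type over $S^\circ$, its \emph{analytification} $V^\an$ is the rigid space whose points with values in $\Spa(C,C^+)$ are $\Hom_S(\Spec(C),V)$, see \cite[Proposition 3.8]{HuberGen}. The functors $(-)^\an$ and $(-)^\rig$ are extended to (formal) algebraic spaces by means of \'etale presentations. Both commute with fiber products and preserve \'etale maps, \'etale covers and closed embeddings. The ideal of a closed embedding is carried to its pullback.

Thus, for an algebraic space $U$ lft over $S^\circ$, the space $U^\an$ is the \'etale sheafification of $\Spa(C,C^+)\mapsto\Hom_S(\Spec(C),U)$. In particular, a morphism $f\colon\Spec(B)^\circ\to U$ induces a morphism
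\[
f^\rig\colon\Spf(B)^\rig\to U^\an,
\]
naturally in $B$ and $U$.

\begin{lemma}\label{lem:an-etale}
Let $R$ be Noetherian, and let $\alpha\colon V\to U$ be a morphism from a scheme to an algebraic space, both lft over $S^\circ$. If $\alpha^\an$ is \'etale near a point $x$, then $\alpha$ is \'etale at the image of $x$ in $V$.
\end{lemma}

\begin{proof}
Passing to \'etale charts, we may take $U$ and $V$ affine. Write $V=\Spec(R[t]/K)$ for a tuple of variables $t$. Over an affinoid open $\Spa(D,D^+)\subseteq\wh{S}^\rig$ with pseudouniformizer $\varpi$, the space $V^\an$ is a union of affinoids with rings $D\langle\varpi^mt\rangle/(K)$. The maps $R\to D$ and $D[t]\to D\langle\varpi^mt\rangle$ are flat, by flatness of completion for Noetherian rings. So $V^\an\to V$ is flat, and likewise $U^\an\to U$. As $\alpha^\an$ is flat at $x$, it follows that $\alpha$ is flat at the image of $x$. It is also unramified there, because $\Omega^1_{V/U}$ pulls back to $\Omega^1_{V^\an/U^\an}$.
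\end{proof}

\subsection{Gluing triples and the gluing theorem}

\begin{defin}
A \emph{gluing triple} $T=(U,\mf{X},j)$ consists of an algebraic space $U$ lft over $S^\circ$, a formal algebraic space $\mf{X}$ lft over $\wh{S}$, and an \'etale map $j\colon\mf{X}^\rig\to U^\an$. A morphism $(U',\mf{X}',j')\to(U,\mf{X},j)$ is a pair of maps $\alpha\colon U'\to U$ and $\beta\colon\mf{X}'\to\mf{X}$ with $\alpha^\an j'=j\beta^\rig$. The triple $T$ is \emph{separated} if $U$ and $\mf{X}$ are separated and $j$ is an open embedding. Separated triples form the category $\cat{Trip}^{\mathrm{sep}}_{(S,S_0)}$.
\end{defin}

For $X=\Spec(A)$ of finite type over $S$, the map $\Spec(\wh{A})^\circ\to X^\circ$ induces an open embedding $j_X\colon\wh{X}^\rig\to(X^\circ)^\an$. Its image is the locus where generators of $A$ have absolute value at most $1$. For general $X$ lft over $S$, write $X=W/E$ with $W$ a disjoint union of affine schemes. Then $j_W$ descends to an \'etale map $j_X$, and we put
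\[
\bt(X)=(X^\circ,\wh{X},j_X).
\]
If $X$ is separated, then $E$ is closed in $W\times W$, so the relation $\wh{E}^\rig$ is the restriction of $(E^\circ)^\an$ to $\wh{W}^\rig$. Hence $j_X$ is a monomorphism, and $\bt(X)$ is a separated triple.

Following \cite{AY}, we call $S$ a \emph{$G$-space} if every finite type point of $S$ is the image of a closed point $s'$ of a scheme $S'$ \'etale over $S$ for which $\cO_{S',s'}$ is a $G$-ring.

\begin{thm}[Achinger--Youcis]\label{thm:main}
For $(S,S_0)$ of type (N) or (V), the functor
\[
\bt\colon\cat{AlgSp}^{\mathrm{lft,sep}}_S\to\cat{Trip}^{\mathrm{sep}}_{(S,S_0)}
\]
is fully faithful. If $S$ is a $G$-space, then $\bt$ is an equivalence, and a quasi-inverse sends $T$ to the algebraic space representing the functor $\bg(T)\colon Y\mapsto\Hom(\bt(Y),T)$.
\end{thm}

\begin{remark}[Reduction to an affine base]\label{rem:affine}
Algebraic spaces, their formal and rigid versions, and morphisms between them satisfy \'etale descent. So $\bt$ is a morphism of stacks on the \'etale site of $S$, and it suffices to prove Theorem \ref{thm:main} over affine schemes $\Spec(R)$ \'etale over $S$. (In type (V) we simply keep $S$.)

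If $S$ is a $G$-space, then such an $R$ is a Noetherian $G$-ring. Indeed, a maximal ideal $\mf{m}$ of $R$ lies over a finite type point of $S$, so $R_\mf{m}$ shares an essentially \'etale local extension with a $G$-ring. Being a $G$-ring ascends and descends along such extensions, and for Noetherian rings it can be checked at maximal ideals (\stacks{07PV} and \cite[Theorems 32.2 and 32.4]{Matsumura}). In particular, a $G$-space of type (V) is also of type (N).
\end{remark}

From now on $(S,S_0)=(\Spec(R),V(I))$.

\section{Atlases and gluing triples}\label{s:atlas}

In this section we show that a separated triple $T=(U,\mf{X},j)$ can be glued once it is covered by the triple of a scheme. The base may be of either type. We regard $\bg(T)$ as a functor on $\cat{Sch}^{\mathrm{lft}}_S$. It is an \'etale sheaf, because
\[
\bg(T)(Y)=U(Y^\circ)\times_{U^\an(\wh{Y}^\rig)}\mf{X}(\wh{Y})
\]
and each of the three terms is an \'etale sheaf in $Y$.

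\subsection{Equalizers and \'etale maps}

\begin{lemma}\label{lem:equalizer}
Let $Y$ be in $\cat{Sch}^{\mathrm{lft}}_S$ and let $\xi_i=(\alpha_i,\beta_i)\colon\bt(Y)\to T$, for $i=1,2$, be morphisms. There is a unique closed subscheme $Z\subseteq Y$ such that $Z^\circ$ is the equalizer of $\alpha_1,\alpha_2$ and $\wh{Z}$ is the equalizer of $\beta_1,\beta_2$. It represents the equalizer of the two maps $Y\to\bg(T)$.
\end{lemma}

\begin{proof}
Let $u\colon Y'\to Y$ be a map in $\cat{Sch}^{\mathrm{lft}}_S$ and $Z\subseteq Y$ any closed subscheme. By \eqref{eq:ff} for the affine opens of $Y'$, the map $u$ factors through $Z$ as soon as $u^\circ$ factors through $Z^\circ$ and $\wh{u}$ factors through $\wh{Z}$. This gives uniqueness and the last assertion. It also lets us assume $Y=\Spec(A)$ when proving existence.

Since $U$ and $\mf{X}$ are separated, the two equalizers are a closed subscheme $Z'\subseteq Y^\circ$ and a closed formal subscheme $\mf{Z}=\Spf(\wh{A}/K)$ of $\wh{Y}$. Inside $\wh{Y}^\rig$, the subspace $\mf{Z}^\rig$ is the equalizer of the $\beta_i^\rig$, while $j_Y^{-1}(Z'^{\,\an})$ is the equalizer of the maps $\alpha_i^\an j_Y=j\beta_i^\rig$. These agree because $j$ is a monomorphism. By Theorem \ref{thm:rigid}(1), $Z'$ and $V(K)$ therefore have the same pullback to $\Spec(\wh{A})^\circ$. Theorem \ref{thm:formal-gluing} glues $\cO_{Y^\circ}\to\cO_{Z'}$ and $\wh{A}\to\wh{A}/K$ to a map of $A$-modules $A\to M$, which is surjective by \eqref{eq:ff}. Its kernel defines $Z$.
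\end{proof}

\begin{lemma}\label{lem:etale}
A morphism $u\colon Z\to Y$ in $\cat{Sch}^{\mathrm{lft}}_S$ is \'etale if $u^\circ$ and $\wh{u}$ are.
\end{lemma}

\begin{proof}
We work near a point $z\in Z_0$. The map $u$ is lft with \'etale fibers, so it is locally a closed embedding followed by an \'etale map \cite[18.4.7]{EGA}. We may thus assume $Y=\Spec(A)$ and $Z=V(K)$. The \'etale closed embeddings $Z_n\to Y_n$ are open, all with the same image, so after shrinking $Y$ they are isomorphisms. Then $K\wh{A}=0$, and by flatness the stalks of $K$ vanish along $Y_0$. As $Y^\circ$ is Noetherian, finitely many elements of $K$ generate $K|_{Y^\circ}$. They vanish on a neighborhood of $z$, and there $K=0$.
\end{proof}

\subsection{Gluing a triple with an atlas}

\begin{defin}
An \emph{atlas} of $T$ is a morphism $(\alpha,\beta)\colon\bt(W)\to T$, with $W$ in $\cat{Sch}^{\mathrm{lft}}_S$, such that $\alpha$ and $\beta$ are \'etale and surjective.
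\end{defin}

\begin{prop}\label{prop:atlas}
Let $\bt(W)\to T$ be an atlas of a separated triple. Then $E=W\times_{\bg(T)}W$ is a closed subscheme of $W\times W$ and an \'etale equivalence relation, so that $X=W/E$ lies in $\cat{AlgSp}^{\mathrm{lft,sep}}_S$. The atlas descends to an isomorphism $\bt(X)\simeq T$, and the resulting map
\[
\Hom_S(Y,X)\to\Hom(\bt(Y),T)
\]
is bijective for every algebraic space $Y$ lft over $S$.
\end{prop}

\begin{proof}
Let $Y$ be in $\cat{Sch}^{\mathrm{lft}}_S$, with a map $Y\to\bg(T)$. Lemma \ref{lem:equalizer}, applied to $Y\times W$, shows that $Z=Y\times_{\bg(T)}W$ is a closed subscheme of $Y\times W$ with
\begin{equation}\label{eq:fiber-product}
Z^\circ=Y^\circ\times_UW^\circ,\qquad \wh{Z}=\wh{Y}\times_\mf{X}\wh{W}.
\end{equation}
So $Z\to Y$ is surjective, and it is \'etale by Lemma \ref{lem:etale}. Thus $W\to\bg(T)$ is an epimorphism of \'etale sheaves. The case $Y=W$ gives the assertions on $E$. It follows that $X=W/E$ represents $\bg(T)$ on $\cat{Sch}^{\mathrm{lft}}_S$.

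By \eqref{eq:fiber-product} we have $X^\circ=W^\circ/E^\circ=U$ and $\wh{X}=\wh{W}/\wh{E}=\mf{X}$. These identifications carry $j_X$ to $j$, as one checks on the cover $\wh{W}^\rig$. This proves everything when $Y$ is a scheme. The case of an algebraic space $Y$ follows by choosing an \'etale presentation.
\end{proof}

\section{Formal charts as retracts}\label{s:retract}

In this section $R$ is an arbitrary Noetherian ring. We fix the following data:
\begin{itemize}
\item an $\wh{R}$-algebra $B$ with topological generators $b=(b_1,\dots,b_d)$, and $\sW=\Spf(B)^\rig$,
\item an algebraic space $U$, separated and of finite type over $S^\circ$,
\item an \'etale morphism $\phi\colon\sW\to U^\an$.
\end{itemize}
The tuple $b$ embeds $\sW$ as a closed subspace of a polydisk, so a map to $\sW$ is determined by the pullback of $b$. Our goal is the following statement.

\begin{prop}\label{prop:retract}
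There exist a finitely generated $R$-subalgebra $A\subseteq B$, with spectrum $P$, a morphism $\psi\colon P^\circ\to U$, and an $\wh{R}$-algebra section $s\colon B\to\wh{A}$ of the natural map $q\colon\wh{A}\to B$, such that
\[
\psi^\an\circ j_P=\phi\circ\Spf(s)^\rig.
\]
\end{prop}

\subsection{Algebraizing the map to \texorpdfstring{$U$}{U}}

\begin{lemma}\label{lem:algebraic-map}
There is an $S$-morphism $f\colon\Spec(B)^\circ\to U$ with $f^\rig=\phi$.
\end{lemma}

\begin{proof}
Put $Q=\Spec(B)^\circ$, and choose an \'etale surjection $V\to U$ with $V$ affine. As $U$ is separated, $V\times_UV$ is affine and $V=\underline{\Spec}_U(\mathcal{A})$ for a quasi-coherent algebra $\mathcal{A}$. As $\sW$ is quasi-compact, it has an \'etale cover $\Spa(C,C^+)\to\sW$ on which $\phi$ lifts to $V^\an$. On this cover, $\phi$ is therefore given by an $S$-morphism $g\colon\Spec(C)\to U$. Let $h\colon\Spec(C)\to Q$ be the natural map. By Theorem \ref{thm:rigid}, $h^*$ is exact and faithful on coherent sheaves, so $h$ is faithfully flat. It suffices to find $f\colon Q\to U$ with $fh=g$. Such an $f$ is an $S$-morphism by faithful flatness, and $f^\rig$ agrees with $\phi$ on a cover.

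By Theorem \ref{thm:rigid}(3), coherent sheaves on $U$ pull back along $\phi$ to coherent sheaves on $\sW$. By Theorem \ref{thm:rigid}(1), this defines an additive tensor functor $F\colon\cat{Coh}(U)\to\cat{Coh}(Q)$, with an isomorphism of tensor functors $h^*F\simeq g^*$. Since $U$ is Noetherian, $\cat{QCoh}(U)$ is the ind-completion of $\cat{Coh}(U)$. So $F$ and the isomorphism extend to quasi-coherent sheaves.

Let $Q'=\underline{\Spec}_Q(F\mathcal{A})$. For every quasi-coherent algebra $\mathcal{B}$ on $U$, the functor $F$ gives a natural ring map $\Gamma(U,\mathcal{B})\to\Gamma(Q,F\mathcal{B})$. Taking $\mathcal{B}=\mathcal{A}$ and $\mathcal{B}=\mathcal{A}\otimes\mathcal{A}$, we get maps
\[
Q'\to V,\qquad Q'\times_QQ'\to V\times_UV
\]
which commute with both projections. Because $h^*F\simeq g^*$, the base change of $Q'$ along $h$ is $\Spec(C)\times_UV$, and its map to $V$ is the second projection. So $Q'\to Q$ is \'etale and surjective, by flat descent. Hence $Q'\to V\to U$ descends to a map $f\colon Q\to U$. The equality $fh=g$ holds because it holds on the cover $\Spec(C)\times_UV$.
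\end{proof}

\subsection{Tubular neighborhoods}

Let $z$ be a point of a rigid space $\sZ$. We write $|I|$ for the maximum of $|a(z)|$, where $a$ runs over a finite set of generators of $I$. Then $0<|I|<1$, and the powers of $|I|$ are cofinal in the value group at $z$. For a finite tuple $u=(u_k)$ of functions on $\sZ$, we write $\{|u|\leqslant|I|^N\}$ for the open subset where $|u_k|\leqslant|I|^N$ for all $k$.

\begin{lemma}\label{lem:nbhd}
If $\sZ$ is quasi-compact, every open neighborhood of the zero locus of $u$ contains $\{|u|\leqslant|I|^N\}$ for some $N$.
\end{lemma}

\begin{proof}
The complement of the neighborhood is quasi-compact. It is covered by the open sets $\bigcup_k\{|I|^n\leqslant|u_k|\}$, which increase with $n$, so it lies in one of them. Take $N=n+1$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $i\colon\sW\to\sP$ be a map of rigid spaces, and let $\theta\colon\sP\to U^\an$ satisfy $\theta i=\phi$. Suppose that $b$ is the pullback of a tuple of functions on $\sP$, again denoted by $b$. Then there are an open subspace $\Omega\subseteq\sP$ containing $i(\sW)$ and a map $\rho\colon\Omega\to\sW$ with $\rho i=\id$ and $\phi\rho=\theta|_\Omega$.
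\end{lemma}

\begin{proof}
The rigid space $\sW\times_{U^\an}\sW$ is closed in $\sW\times\sW$, hence quasi-compact. Its diagonal is the zero locus of $\pr_1^*b-\pr_2^*b$, and it is an open subspace because $\phi$ is \'etale. By Lemma \ref{lem:nbhd}, the diagonal equals $\{|\pr_1^*b-\pr_2^*b|\leqslant|I|^N\}$ for some $N$. With this $N$, put
\[
\Omega=\{|\pr_1^*b-\pr_2^*b|\leqslant|I|^N\}\subseteq\sW\times_{U^\an}\sP.
\]
The projection $\Omega\to\sP$ is \'etale. We claim that it is a monomorphism. Let $(w,x)$ and $(w',x)$ be points of $\Omega$ with values in some rigid space. Then $\phi(w)=\phi(w')$, and $|b(w)-b(w')|\leqslant|I|^N$ by the ultrametric inequality. So $(w,w')$ factors through the diagonal, which means that $w=w'$.

Thus $\Omega\to\sP$ is an open embedding. The map $i$ factors through it as $(\id,i)$, and we take $\rho=\pr_1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:retract}}

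The ring $B$ is the filtered union of its finitely generated $R$-subalgebras $A$ containing $b_1,\dots,b_d$. For each such $A$, with spectrum $P$, the map $q\colon\wh{A}\to B$ is surjective and defines a closed embedding $i\colon\sW\to\wh{P}^\rig$. We shall enlarge $A$ finitely many times, always pulling back the maps already constructed.

\step{Step 1: the map $\psi$}
The scheme $\Spec(B)^\circ$ is the limit of the Noetherian schemes $P^\circ$ along affine maps, and $U$ is of finite presentation over $S$. So for large $A$, the map $f$ of Lemma \ref{lem:algebraic-map} factors through some $\psi\colon P^\circ\to U$. Then $\theta=\psi^\an j_P$ satisfies $\theta i=f^\rig=\phi$.

\step{Step 2: a rigid retraction}
Apply Lemma \ref{lem:tube} with $\sP=\wh{P}^\rig$ to get $\rho\colon\Omega\to\sW$. Let $e$ be a finite tuple generating $\ker(q)$. Its zero locus is $i(\sW)$, so by Lemma \ref{lem:nbhd} the set $\Omega$ contains $\{|e|\leqslant|I|^N\}$ for some $N$. The image of $e$ in $\wh{A}/I^N\wh{A}=A/I^NA$ vanishes in $B/I^NB=\varinjlim A'/I^NA'$. Hence it vanishes in $A'/I^NA'$ for some $A'\supseteq A$, and then $\Spf(\wh{A'})^\rig$ maps into $\Omega$. Replacing $A$ by $A'$, we obtain
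\[
\rho\colon\wh{P}^\rig\to\sW\qquad\text{with}\qquad\rho i=\id,\quad\phi\rho=\psi^\an j_P.
\]

\step{Step 3: a formal retraction}
By Theorem \ref{thm:rigid}(1), $\rho^*b_k$ is a function on $\Spec(\wh{A})^\circ$. By \eqref{eq:local-coh}, the obstruction to lifting it to $\wh{A}$ lies in $H^1_I(\wh{A})=H^1_I(A)$. It vanishes in $H^1_I(B)=\varinjlim H^1_I(A')$, because $i^*\rho^*b_k=b_k$ lifts to $B$. After enlarging $A$, we may therefore lift each $\rho^*b_k$ to some $a_k\in\wh{A}$.

The difference $q(a_k)-b_k$ vanishes on $\sW$, so it lies in $H^0_I(B)$. Enlarge $A$ so as to contain it; it then lies in $H^0_I(A)$. Subtracting it from $a_k$, we arrange that the tuple $a=(a_k)$ lifts $\rho^*b$ and satisfies $q(a)=b$.

Let $G\in\wh{R}\langle x_1,\dots,x_d\rangle$ satisfy $G(b)=0$. Then $G(a)$ restricts to $\rho^*G(b)=0$ on $\wh{P}^\rig$, so it lies in $H^0_I(\wh{A})=H^0_I(A)$. The map $q$ is injective on this module, since $A\subseteq B$. As $q(G(a))=G(b)=0$, we get $G(a)=0$. Hence $b_k\mapsto a_k$ defines a section $s\colon B\to\wh{A}$ of $q$. Finally, $\Spf(s)^\rig=\rho$, because the two maps have the same effect on $b$. \qed

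\section{Proofs}\label{s:proofs}

We can now prove Theorem \ref{thm:main}. Both parts are applications of Proposition \ref{prop:atlas}. In the first an atlas is given, and in the second we build one.

\subsection{Proof of Theorem \ref{thm:main}: full faithfulness}

Let $X$ be in $\cat{AlgSp}^{\mathrm{lft,sep}}_S$ and let $W\to X$ be an \'etale cover by a scheme. Then $\bt(W)\to\bt(X)$ is an atlas. By the uniqueness in Lemma \ref{lem:equalizer}, the closed subschemes $W\times_{\bg(\bt(X))}W$ and $W\times_XW$ of $W\times W$ coincide. So the quotient in Proposition \ref{prop:atlas} is $X$ itself, and that proposition says that $\Hom_S(Y,X)\to\Hom(\bt(Y),\bt(X))$ is bijective for all $Y$ lft over $S$. \qed

\subsection{Proof of Theorem \ref{thm:main}: essential surjectivity over a \texorpdfstring{$G$}{G}-space}

\subsubsection*{Approximation and perturbation}
We use Popescu's theorem \cite{Popescu} through the following consequence, see \stacks{0AH5}. It applies to every finitely generated algebra over a $G$-ring, by \stacks{07PV}.

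\begin{thm}[Artin--Popescu approximation]\label{thm:approx}
Let $A$ be a Noetherian $G$-ring with an ideal $I$, and let $N\geqslant1$. Suppose that a finite system of polynomial equations over $A$ has a solution $y$ in the $I$-adic completion $\wh{A}$. Then there is an \'etale $A$-algebra $A'$ with $A'/IA'=A/I$, so that $\wh{A'}=\wh{A}$, and a solution $y'$ in $A'$ with $y'\equiv y$ modulo $I^N\wh{A}$.
\end{thm}

The next lemma says how well we have to approximate.

\begin{lemma}\label{lem:perturb}
Let $q\colon D\to B$ be a map of $I$-adically complete Noetherian $R$-algebras with an $R$-algebra section $s$. Choose a row vector $e$ and a matrix $L$ over $D$ giving an exact sequence
\[
D^r\xrightarrow{\ L\ }D^m\xrightarrow{\ e\ }D\xrightarrow{\ q\ }B\to0.
\]
Then there is an $N\geqslant 1$ with the following property. If $e'\equiv e$ and $L'\equiv L$ modulo $I^ND$, and $e'L'=0$, then $s$ induces an isomorphism $B\to D/(e')$.
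\end{lemma}

\begin{proof}
Put $I^k=R$ for $k\leqslant0$. By the Artin--Rees lemma there is a $c\geqslant0$ such that, for all $k$,
\[
\operatorname{im}(e)\cap I^kD\subseteq e(I^{k-c}D^m),\qquad \operatorname{im}(L)\cap I^kD^m\subseteq L(I^{k-c}D^r).
\]
Take $N=c+1$. The map $B\to D/(e')$ is bijective modulo $I$, so it is surjective by completeness.

Let $y$ be in its kernel. Suppose that $s(y)=e'v$ with $v\in I^kD^m$, as we may for $k=0$. Applying $q$ gives
\[
y=q\bigl((e'-e)v\bigr)\in I^{k+N}B.
\]
Hence $ev=s(y)-(e'-e)v$ lies in $I^{k+N}D$, and so $ev=ev_1$ with $v_1\in I^{k+1}D^m$. Then $v-v_1$ lies in $\operatorname{im}(L)\cap I^kD^m$, so $v-v_1=Lw$ with $w\in I^{k-c}D^r$. The vector
\[
v'=v-L'w=v_1+(L-L')w
\]
lies in $I^{k+1}D^m$, and $e'v'=s(y)$ because $e'L'=0$. By induction on $k$, we conclude that $y\in\bigcap_kI^{k+N}B=0$.
\end{proof}

\subsubsection*{Existence of charts}

\begin{prop}\label{prop:chart}
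Let $R$ be a Noetherian $G$-ring, $B$ a topologically finitely generated $\wh{R}$-algebra, $U$ a separated algebraic space lft over $S^\circ$, and $\phi\colon\Spf(B)^\rig\to U^\an$ an \'etale map. Then there are a scheme $W$ of finite type over $S$, an \'etale map $\alpha\colon W^\circ\to U$, and an isomorphism $\beta\colon\wh{W}\to\Spf(B)$ such that $\alpha^\an j_W=\phi\beta^\rig$.
\end{prop}

\begin{proof}
As $\Spf(B)^\rig$ is quasi-compact, we may replace $U$ by a quasi-compact open subspace. Let $A$, $P$, $\psi$, $q$ and $s$ be as in Proposition \ref{prop:retract}.

\step{Step 1: perturbing the equations}
Choose $e$, $L$ and $N$ as in Lemma \ref{lem:perturb} for $q\colon\wh{A}\to B$. Regard $eL=0$ as a system of polynomial equations in the entries of $e$ and $L$. Theorem \ref{thm:approx} gives an \'etale $A$-algebra $A'$ with $\wh{A'}=\wh{A}$, and $e'$, $L'$ over $A'$ which are congruent to $e$, $L$ modulo $I^N$ and satisfy $e'L'=0$. Put $W=\Spec(A'/(e'))$, and consider
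\[
\alpha\colon W^\circ\to P^\circ\xrightarrow{\ \psi\ }U,\qquad\beta\colon\wh{W}\to\wh{P}\xrightarrow{\ \Spf(s)\ }\Spf(B).
\]
Since $\wh{W}=\Spf(\wh{A}/(e'))$, the map $\beta$ is an isomorphism by Lemma \ref{lem:perturb}. The equality $\alpha^\an j_W=\phi\beta^\rig$ is the pullback to $\wh{W}^\rig$ of the equality in Proposition \ref{prop:retract}.

\step{Step 2: deleting the non-\'etale locus}
Let $Z\subseteq W^\circ$ be the closed subset where $\alpha$ is not \'etale, with its reduced structure. By Step 1, $\alpha^\an$ is \'etale on the open subspace $\wh{W}^\rig$. So by Lemma \ref{lem:an-etale}, the sheaf $\cO_Z$ pulls back to zero on $\wh{W}^\rig$. By Theorem \ref{thm:rigid}(1), $Z$ then misses the image of the flat map $\Spec(\wh{A}/(e'))\to W$. This image contains $W_0$ and is stable under generization. Hence no point of $Z$ specializes into $W_0$, and as $W$ is Noetherian, $Z$ is closed in $W$. Removing $Z$ makes $\alpha$ \'etale and does not change $\wh{W}$.
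\end{proof}

\subsubsection*{End of the proof}
Suppose that $S$ is a $G$-space, so that $R$ is a Noetherian $G$-ring by Remark \ref{rem:affine}. Let $T=(U,\mf{X},j)$ be a separated triple. Choose an \'etale cover $\{\Spf(B_\lambda)\to\mf{X}\}$, and apply Proposition \ref{prop:chart} to each of the \'etale maps
\[
\Spf(B_\lambda)^\rig\to\mf{X}^\rig\xrightarrow{\ j\ }U^\an.
\]
This gives morphisms $\bt(W_\lambda)\to T$ with \'etale components, and the $\wh{W}_\lambda$ cover $\mf{X}$. Choose also an \'etale cover $V\to U$ by a scheme. Then $V$ is lft over $S$ and has empty completion, so it gives a morphism $\bt(V)\to T$. Together these form an atlas
\[
\bt\Bigl(V\sqcup\bigsqcup\nolimits_\lambda W_\lambda\Bigr)\to T.
\]
By Proposition \ref{prop:atlas}, the functor $\bg(T)$ is represented by an object $X$ of $\cat{AlgSp}^{\mathrm{lft,sep}}_S$, and $\bt(X)\simeq T$. This completes the proof of Theorem \ref{thm:main}. \qed

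\begin{thebibliography}{99}

\bibitem{AY} P.~Achinger and A.~Youcis, \emph{Beauville--Laszlo gluing of algebraic spaces}, arXiv:2410.20500 (2024).

\bibitem{AHHLR} J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024), e20.

\bibitem{ArtinII} M.~Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem{BG} S.~Bosch and U.~G\"ortz, \emph{Coherent modules and their descent on relative rigid spaces}, J. Reine Angew. Math. \textbf{495} (1998), 119--134.

\bibitem{CdJ} B.~Conrad and A.~J.~de Jong, \emph{Approximation of versal deformations}, J. Algebra \textbf{255} (2002), 489--515.

\bibitem{CLO} B.~Conrad, M.~Lieblich and M.~Olsson, \emph{Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu \textbf{11} (2012), 747--814.

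\bibitem{Eisenbud} D.~Eisenbud, \emph{Adic approximations of complexes, and multiplicities}, Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem{Elkik} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem{FK} K.~Fujiwara and F.~Kato, \emph{Foundations of rigid geometry I}, EMS Monographs in Mathematics, 2018.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{HuberGen} R.~Huber, \emph{A generalization of formal schemes and rigid analytic varieties}, Math. Z. \textbf{217} (1994), 513--551.

\bibitem{HuberEC} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

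\bibitem{Kiehl} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES \textbf{33} (1967), 5--20.

\bibitem{Lurie} J.~Lurie, \emph{Tannaka duality for geometric stacks}, arXiv:math/0412266 (2004).

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Popescu} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
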